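# Last-Iterate Convergence at the Statistical Rate in Zero-Sum Games with Bandit Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how quickly uncoupled players can drive the strategies they actually play to a Nash equilibrium when each sees only her own action and a noisy payoff. For zero-sum polymatrix games with $d$ actions per player, Cai, Luo, Wei, and Zheng obtained the anytime high-probability rate $\tilde O(d^{1/5}t^{-1/5})$. For two players this was later improved to $\tilde O(d^2t^{-1/4})$, and the exponent $1/4$ has been regarded as optimal. We show that the optimal exponent is $1/2$. Our main tool is a reduction from last-iterate convergence to solving a linear system with measurements taken close to equilibrium. It yields (1) an $\tilde O(d^{5/4}t^{-1/2})$ rate in two-player zero-sum games, and (2) an $\tilde O(d^{13/4}t^{-1/2})$ rate in zero-sum polymatrix games with any fixed number of players. We also sharpen the average-to-last-iterate method to $\tilde O(n^2(d/t)^{1/4})$ for $n$ players. None of these dynamics observes an opponent's action or uses shared randomness.

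## 1 Introduction

Self-play is a standard way to learn an equilibrium of an unknown game. In zero-sum games, no-regret learning makes the time average of play converge [FS99], but the strategies in use can stay far from equilibrium. *Anytime last-iterate convergence* asks for more: with high probability, the profile played in every round $t$ should have an equilibrium gap that decays at a prescribed rate.

We consider *uncoupled* dynamics with *bandit feedback*, in which each player acts only on her own past actions and payoffs. The last-iterate requirement appears costly here. If the gap must stay below $\varepsilon$, a player can afford experiments that shift her opponent's payoffs by only about $\varepsilon$, and such a shift takes $\varepsilon^{-2}$ rounds to detect. The best known rate is $t^{-1/4}$ [FMKVP26]. A lower bound of [FMKVP25] has been taken to show that it cannot be improved, and the rate $t^{-1/2}$ has been reached only when opponents' actions are observed [HLLZ26, Zha26].

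**Our contribution.** We show that $t^{-1/2}$ is attainable without observing opponents' actions. Only polylogarithmically many experiments (in $1/\varepsilon$) are needed to halve the gap, provided they are well chosen. We reduce the problem to computing Newton steps along a central path (Section 3), and then compute those steps in an uncoupled way (Sections 4 and 5).

| Result | Games | Opponents' actions | Gap in round $t$, up to logarithms |
|---|---|---|---|
| [CLWZ25] | polymatrix | unobserved | $n^2(d/t)^{1/5}$ |
| [FMKVP26] | two-player | unobserved | $d^2t^{-1/4}$ |
| [HLLZ26] | two-player | observed | $d^2t^{-1/2}$ |
| [Zha26] | two-player | observed | $d^{1/2}t^{-1/2}$ |
| **Theorem 2** | two-player | unobserved | $d^{5/4}t^{-1/2}$ |
| **Theorem 3** | polymatrix, fixed $n$ | unobserved | $d^{13/4}t^{-1/2}$ |
| **Theorem 3** | polymatrix, any $n$ | unobserved | $n^{O(1/\alpha)}d^{13/4}t^{-1/2+\alpha}$ for all $\alpha\in(0,1]$ |
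| **Theorem 4** | polymatrix | unobserved | $n^2(d/t)^{1/4}$ |

The exponent $1/2$ is optimal because of the $\Omega(\sqrt{d/t})$ lower bound for multi-armed bandits. We do not determine the optimal dependence on $d$.

### 1.1 Related Works

**Last-Iterate Convergence with Bandit Feedback.** The first high-probability rate was $\tilde O(\sqrt d\,t^{-1/8})$ [CLWZ23]. Our starting point is [CLWZ25], whose A2L reduction has the players play running averages and reaches $t^{-1/5}$ in polymatrix games. Fiegel et al. obtain $t^{-1/4}$ for two players, first in $L^2$ with a shared seed or a known horizon [FMKVP25], and then with high probability in all rounds [FMKVP26]. The factor $d^2$ in the table is extracted from their proof in [Zha26]. We share with [FMKVP26] the idea of controlling the residual of a barrier-regularized game in a local norm.

**The $t^{-1/4}$ Lower Bound.** Theorem 5.1 of [FMKVP25] gives an $\Omega(t^{-1/4})$ bound in $L^2$ on a family of $2\times2$ games, assuming that the max-player's sampled action is never observed. In line with the remark following that theorem, we read this as withholding the action even from the player who drew it. Under ordinary bandit feedback she does see it, and her response to her own payoffs is informative to her opponent. So the bound does not carry over to this model. Proposition 1 confirms this directly on the same family of games.

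**Techniques.** Short-step path following is classical [NN94], and the regularizer combining entropy with a log-barrier comes from the bandit literature [BCL18]. Our two-player solver is a preconditioned extragradient method [Kor76], whose preconditioner is a sum over scales in the spirit of [BPX90]. Our multi-player solver passes information through the game itself, as is done in multi-player bandits [BP19].

## 2 Preliminaries

**Notations.** Vectors have one block per player, and scalar functions act coordinatewise. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\mu+K$ for $\mu I+K$. The letter $C$ denotes a universal constant that may change between occurrences.

### 2.1 Games

There are $n\ge2$ players, and player $i$ has $d_i\le d$ actions, where $d\ge2$. In a *zero-sum polymatrix game*, the utilities are $u_i(x)=\sum_{j\ne i}x_i^\top A_{ij}x_j\in[-1,1]$, and $\sum_iu_i(x)=0$ for every mixed profile $x$. Let $A$ be the block matrix $(A_{ij})$ with $A_{ii}=0$. Then $U(x)=Ax$ lists the utilities of all actions. The *total gap* is
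$$\mathrm{TGap}(x)=\sum_i\Big(\max_aU_{i,a}(x)-u_i(x)\Big)\le 2n .$$

Call $v$ *tangent* if each of its blocks sums to zero. For tangent $v$,
$$v^\top Av=0,\qquad \|Av\|_\infty\le\|v\|_1. \tag{1}$$
The first identity follows by differentiating $x^\top Ax\equiv0$ twice along $v$. For the second, write $v_j=\frac12\|v_j\|_1(p-q)$ with distributions $p,q$, and note that $A_{ij}(p-q)$ is a difference of two utility vectors.

### 2.2 Bandit Feedback

In round $t$ the players independently draw actions $a_i^t\sim x_i^t$. Player $i$ observes only $a_i^t$ and a payoff $r_i^t\in[-1,1]$, whose conditional mean given the past and $a^t$ is $u_i(a^t)$. This includes the exact payoffs of [CLWZ25]. The players know $n$, $d$, a confidence level $\delta\in(0,1)$, and the round number. After playing a fixed profile $x$ for $B$ rounds, they form the unbiased estimate
$$\hat U_{i,a}=\frac1{Bx_{i,a}}\sum_{s=1}^Br_i^s\,\mathbb 1[a_i^s=a]. \tag{2}$$

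A $d$-armed bandit is a special case of this model. An arm drawn from a strategy with gap $\beta$ is $O(\beta)$-optimal with any desired constant probability, and finding such an arm takes $\Omega(d/\beta^2)$ noisy samples [MT04, Theorem 1]. Hence, for small constant $\delta$ and $t\ge d$, no dynamics can beat $\Omega(\sqrt{d/t})$.

We use Freedman's inequality in the following form.

**Lemma 1** ([Tro11, Corollary 1.3]). *Let $X_s$ be a finite martingale difference sequence of $p\times q$ matrices with $\|X_s\|\le R$, and let $V,\Lambda>0$. With probability at least $1-(p+q)e^{-\Lambda}$ the following holds: if $\sum_s\mathbb E_{s-1}X_sX_s^\top$ and $\sum_s\mathbb E_{s-1}X_s^\top X_s$ have norm at most $V$, then $\|\sum_sX_s\|\le\sqrt{2V\Lambda}+R\Lambda$.*

## 3 A Reduction From Last-Iterate Convergence to a Linear System

**Local Coordinates.** Let $\psi(s)=d\,s\log s-\log s$ and $\lambda=\log(ed)$. Fix a fully mixed profile $x$ and a regularization level $\tau>0$. Let $S$ be the diagonal matrix with entries
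$$S_a=\psi''(x_a)^{-1/2}=\frac{x_a}{\sqrt{1+dx_a}},\qquad\text{so that } S_a\le x_a \text{ and } S_a^2\le x_a/d .$$
Let $\Pi$ be the orthogonal projection onto $\mathcal T=\{z:Sz\text{ is tangent}\}$. Both $S$ and $\Pi$ are block diagonal, and each player knows her own blocks. Define
$$\rho=\Pi S\big(U(x)/\tau-\psi'(x)\big),\qquad K=-\Pi SAS\Pi/\tau,\qquad \varepsilon=\min\{1,d\tau\}.$$
The vector $\rho$ is the residual of the regularized game, and the Newton step solves $(I+K)z=\rho$. Since $\|Sz\|_1\le\sqrt{n/d}\,\|z\|$, (1) shows that $K$ is skew-symmetric with $\|K\|\le n/\varepsilon$. In particular,
$$\|(\mu\pm K)z\|^2=\mu^2\|z\|^2+\|Kz\|^2. \tag{3}$$
We call $(x,\tau)$ *centered* if $\|\rho\|\le1/20$. We call $z\in\mathcal T$ *safe* if $\|z\|_\infty\le\frac12$ and $\|Kz\|_\infty\le\frac12$.

**Estimation.** To *probe* $z\in\mathcal T$ with precision $\sigma\in(0,1]$, the players play $x+Sz$ and then $x-Sz$, each for $B=\lceil2nd/(\sigma\varepsilon)^2\rceil$ rounds. From the two estimates $\hat U^\pm$ given by (2), each player computes her block of
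$$\widehat{Kz}=\Pi S(\hat U^--\hat U^+)/(2\tau).$$
A probe of $z=0$ also gives $\hat\rho=\Pi S\big((\hat U^++\hat U^-)/(2\tau)-\psi'(x)\big)$.

**Lemma 2.** *Let $(x,\tau)$ be centered and let $z$ be safe.*

*(a) The vectors $x\pm Sz$ are profiles with total gap at most $4n\lambda\varepsilon$.*

*(b) The error $\widehat{Kz}-Kz$ is a sum of $2B$ martingale differences in $\mathcal T$, each with norm at most $\sigma$ and conditional covariance at most $\frac{\sigma^2}{2B}I$. The same holds for $\hat\rho-\rho$. Hence, for $\Lambda\ge1$, each coordinate of the error has absolute value at most $3\sigma\Lambda$, except with probability $2e^{-\Lambda}$.*

**Lemma 3.** *Let $\gamma=1/(200\lambda\sqrt{nd})$. If $(x,\tau)$ is centered and $z\in\mathcal T$ satisfies*
$$\|\rho-(I+K)z\|\le1/80, \tag{4}$$
*then $(x+Sz,\ \tau/(1+\gamma))$ is centered.*

Both lemmas are proved in Appendix A. A *solver* is an uncoupled procedure that makes a fixed, nonempty schedule of probes. It *succeeds* if all its probes are safe and each player ends with her block of some $z\in\mathcal T$ satisfying (4).

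> **Algorithm 1: Path following**
> 1. Let $x$ be the uniform profile and let $\tau_1=20\sqrt{n/d}$.
> 2. In epoch $k=1,2,\dots$, run the solver at $(x,\tau_k)$ to obtain $z$. Set $x\leftarrow x+Sz$ and $\tau_{k+1}=\tau_k/(1+\gamma)$.

In epoch $k$ we write $\varepsilon_k=\min\{1,d\tau_k\}$ and $\Lambda=C_0\log(ndk/(\delta\varepsilon_k))$, where $C_0$ is a large universal constant. If a prescribed step is ever undefined, the player plays uniformly from then on. This happens only after a solver has failed.

**Theorem 1.** *Suppose that in epoch $k$, from any centered pair, the solver succeeds with probability at least $1-\delta/(2k^2)$ and uses at most $Q_k/\varepsilon_k^2$ rounds, where $Q_k$ is nondecreasing. Then, with probability at least $1-\delta$, for every $k$ and every round $t$ of epoch $k$,*
$$\mathrm{TGap}(x^t)\le Cn^{5/4}d^{1/4}\log^2(nd)\sqrt{Q_k/t}.$$
*Moreover, $1/\varepsilon_k\le2\sqrt t$ and $\Lambda=O(\log(ndt/\delta))$.*

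*Proof.* At the uniform profile, $\psi'(x)$ is constant on each block, so $\|\rho\|\le\|SU(x)\|/\tau_1\le1/20$. By Lemma 3 and a union bound, with probability at least $1-\delta$ every epoch starts centered and every solver succeeds. By Lemma 2(a), every round of epoch $k$ then has gap at most $4n\lambda\varepsilon_k$.

Only $O(\log(nd)/\gamma)$ epochs have $\varepsilon_j=1$, and afterwards $\varepsilon_j$ decreases geometrically. Therefore
$$t\le Q_k\sum_{j\le k}\varepsilon_j^{-2}\le CQ_k\log(nd)\,\gamma^{-1}\varepsilon_k^{-2}.$$
Solving for $\varepsilon_k$ gives the bound. Finally, $\varepsilon_1=1$, and for $k\ge2$ we have $t\ge\varepsilon_{k-1}^{-2}\ge\varepsilon_k^{-2}/4$. Together with $k\le t$, this gives the last claim. ∎

So it suffices to find a solver whose cost $Q_k$ is polylogarithmic in $1/\varepsilon_k$, even though the condition number of $I+K$ can be of order $1/\varepsilon_k$.

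## 4 Learning in Two-Player Zero-Sum Games

**Algorithm Design.** Let $n=2$, and regard all matrices as operators on $\mathcal T$. The matrix $K$ has zero diagonal blocks, so $K^\top K$ is block diagonal. The natural preconditioner $(I+K^\top K)^{-1/2}$ therefore splits into one matrix per player.

Each player learns a substitute for her matrix, one scale at a time. The players solve $(\mu+K)z=b$ for random $b$, and each regresses her block of $z$ on her block of $b$. Adding the result to the preconditioner prepares them for the scale $\mu/2$.

> **Algorithm 2: Two-player solver**
>
> **Parameters:** $L=\lceil\log_2(2/\varepsilon)\rceil$, $\sigma=c/\Lambda$, $J=\lceil250\Lambda\rceil$, and $N=\lceil C_1d\Lambda^3\rceil$, where $c$ is a small and $C_1$ a large universal constant.
>
> **Subroutine** $\mathrm{EG}(\mu,D,b)$: start from $z=0$, repeat the following two updates $J$ times, and return $z$:
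> $$v\leftarrow D\big(b-\mu z-\widehat{Kz}\big),\qquad z\leftarrow z+\tfrac1{25}D\big(\mu v-\widehat{Kv}\big).$$
> 1. Set $D=\mathrm{diag}(D_1,D_2)=2^{-L}I$.
> 2. For $\ell=L,\dots,1$, using probes of precision $\sigma$:
>    - For $h=1,\dots,N$, each player $i$ privately draws uniform signs $s_i\in\{\pm1\}^{d_i}$. Set $b^h=\sigma\Pi s$ and $z^h=\mathrm{EG}(2^\ell,D,b^h)$.
>    - Player $i$ adds $\frac1{N\sigma^2}\sum_hz_i^h(b_i^h)^\top$ to $D_i$.
> 3. Using probes of precision $\sigma/\sqrt d$, obtain $\hat\rho$ and output $\mathrm{EG}(1,D,\hat\rho)$.

The two players run the same code, and each uses only her own blocks. No messages are encoded: within a call of EG, a player's strategy is an affine function of her own estimates.

**Last-Iterate Convergence Rate.**

**Theorem 2.** *In any two-player zero-sum game, Algorithm 1 with Algorithm 2 satisfies, with probability at least $1-\delta$,*
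$$\mathrm{TGap}(x^t)\le\frac{C\,d^{5/4}\log^6(dt/\delta)}{\sqrt t}\qquad\text{for all }t\ge1.$$

Summing over $t$ gives a regret guarantee.

**Corollary 1.** *On the same event, each player's dynamic regret $\sum_{t\le T}\big(\max_aU_{i,a}(x^t)-u_i(x^t)\big)$ is $\tilde O(d^{5/4}\sqrt T)$ for all $T$.*

**Technical highlight.** A preconditioner error that grew by a constant factor per scale would cost a power of $1/\varepsilon$. We avoid this by making the preconditioner a sum, each term of which comes from a self-correcting iteration. The errors of the $L$ scales then add rather than multiply. The proof is in Appendix B.

**Discussion.** The lower bound of [FMKVP25] uses Bernoulli losses with mean matrix
$$M^\theta=\begin{pmatrix}2/3-\theta&1/3+\theta\\1/3&2/3\end{pmatrix},\qquad|\theta|\le1/12 .$$
On these games a much simpler dynamics already beats $t^{-1/4}$ in the same norm (Appendix E).

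**Proposition 1.** *There is an uncoupled dynamics with bandit feedback such that $\mathbb E[\mathrm{TGap}(x^t)^2]^{1/2}\le C/\sqrt t$ for all $t$ and all games $M^\theta$.*

## 5 Learning in Zero-Sum Polymatrix Games

**Algorithm Design.** With three or more players, $K^\top K$ need not be block diagonal. The players instead build an approximate inverse $Z$ of $\mu+K$, each holding her own rows. Updating $Z$ requires data from other players, and the columns of $Z$ supply the channels that carry it. If player $i$ can detect a column belonging to player $j$, that column can be used to signal from $j$ to $i$. If she cannot, the corresponding entries are small enough to discard.

Here each player also knows her index. We pad all vectors with zeros to lie in $\mathbb R^{nd}$. The solver builds directed graphs $G_0\subseteq G_1\subseteq\cdots$ on the players, where $G_0$ has no edges. Let $\mathcal R_s(j)$ be the set of players reachable from $j$ in $G_s$, including $j$. If $i\in\mathcal R_s(j)$, we call $j$ an *ancestor* of $i$ and $i$ a *descendant* of $j$.

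> **Algorithm 3: Multi-player solver**
>
> **Parameters:** a ratio $\Gamma\ge2$, the least integer $L$ with $\Gamma^L\ge50n/\varepsilon$, the scales $\mu_s=\Gamma^{L-s}$, and the accuracy $\omega=1/(1000nd\Gamma)$.
>
> Set $Z_0=I/\mu_0$. For $s=1,\dots,L$:
> 1. Probe the columns of $Z_{s-1}$, so that each player learns her rows of $W=(\mu_s+K)Z_{s-1}$ to entrywise accuracy $\omega$.
> 2. Player $i$ considers each $j$ that is not her ancestor in $G_{s-1}$. If some measured entry of block $(i,j)$ has absolute value at least $4\omega$, she adds the edge $j\to i$ with label $s$. Otherwise she replaces that block by zero. She then rounds her entries to multiples of $\omega$. This defines $G_s$ and a matrix $\hat W$.
> 3. Each player transmits her rows of $\hat W$ and her labelled incoming edges to her descendants.
> 4. Set $Z_s=Z_{s-1}\hat W^{-1}$.
>
> Finally, measure $\rho$ to accuracy $\omega$, round it to $\tilde\rho\in\omega\mathbb Z^{nd}$, transmit each block to its owner's descendants, and output $\Pi Z_L\tilde\rho$.

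Transmission uses only safe probes. Appendix C gives the protocol and the choice of $\Gamma$.

**Theorem 3.** *In any $n$-player zero-sum polymatrix game, Algorithm 1 with Algorithm 3 satisfies, with probability at least $1-\delta$, for all $t\ge1$,*
$$\mathrm{TGap}(x^t)\le\frac{d^{13/4}\log^4(ndt/\delta)}{\sqrt t}\cdot\min\Big\{(n\log(nt))^{Cn},\ e^{C\sqrt{\log n\,\log(nt)}}\Big\}.$$

The first term of the minimum is polylogarithmic in $t$ for fixed $n$. The second is at most $n^{O(1/\alpha)}t^\alpha$ for every $\alpha\in(0,1]$, by the AM–GM inequality.

**Large Games.** Algorithm 3 stays within the feedback model, but it does encode bits in strategies, and its dependence on $d$ is poor. Our last result has neither drawback. It is the bandit algorithm of [CLWZ25] with shorter epochs, importance weighting, and no added exploration.

> **Algorithm 4: A2L with optimistic multiplicative weights and short epochs**
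>
> Let $\eta=1/(15n)$, let $y^1$ be uniform, and let $\hat g^0=0$. In epoch $k=1,2,\dots$:
> 1. Play $\bar y^k=\frac1k\sum_{s\le k}y^s$ for $B_k=\lceil9dk^3\log(4ndk^2/\delta)\rceil$ rounds, and set $\hat g^k=k\hat U$.
> 2. Each player $i$ sets $y_i^{k+1}\propto\exp\big(\eta(2\hat g_i^k-\hat g_i^{k-1})\big)$.

**Theorem 4.** *In any $n$-player zero-sum polymatrix game, Algorithm 4 satisfies, with probability at least $1-\delta$,*
$$\mathrm{TGap}(x^t)\le Cn^2(d/t)^{1/4}\log^{5/4}(ndt/\delta)\qquad\text{for all }t\ge1.$$

This improves the bound of [CLWZ25] throughout its nontrivial range. The proof, in Appendix D, measures estimation error in the local norm of $y^k$ rather than in $\ell_\infty$. The resulting ratios $y^k/\bar y^k$ telescope, a fact also exploited in [Zha26] with observed actions.

## 6 Conclusion

Under bandit feedback, uncoupled players can achieve anytime last-iterate convergence at the optimal rate $\tilde O(t^{-1/2})$ in every zero-sum polymatrix game with a fixed number of players. Two gaps remain. For two players, the best power of $d$ at this rate lies between $1/2$ and $5/4$. For many players, we do not know whether the last factor in Theorem 3 can be replaced by a polynomial in $n$ and $\log t$. Our guarantees also assume that all players follow the dynamics.

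## References

[BCL18] S. Bubeck, M. B. Cohen, Y. Li. Sparsity, variance and curvature in multi-armed bandits. ALT 2018.

[BP19] E. Boursier, V. Perchet. SIC-MMAB: Synchronisation involves communication in multiplayer multi-armed bandits. NeurIPS 2019.

[BPX90] J. Bramble, J. Pasciak, J. Xu. Parallel multilevel preconditioners. Math. Comp. 55, 1990.

[CLWZ23] Y. Cai, H. Luo, C.-Y. Wei, W. Zheng. Uncoupled and convergent learning in two-player zero-sum Markov games with bandit feedback. NeurIPS 2023.

[CLWZ25] Y. Cai, H. Luo, C.-Y. Wei, W. Zheng. From average-iterate to last-iterate convergence in games: A reduction and its applications. NeurIPS 2025. arXiv:2506.03464.

[FMKVP25] C. Fiegel, P. Ménard, T. Kozuno, M. Valko, V. Perchet. The harder path: Last iterate convergence for uncoupled learning in zero-sum games with bandit feedback. ICML 2025. arXiv:2604.16087.

[FMKVP26] C. Fiegel, P. Ménard, T. Kozuno, M. Valko, V. Perchet. Optimal last-iterate convergence in matrix games with bandit feedback using the log-barrier. arXiv:2604.15242.

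[FS99] Y. Freund, R. Schapire. Adaptive game playing using multiplicative weights. Games Econ. Behav. 29, 1999.

[HLLZ26] S. Hait, P. Li, H. Luo, M. Zhang. Near-optimal last-iterate convergence for zero-sum games with bandit feedback and opponent actions. arXiv:2605.09363.

[Kor76] G. Korpelevich. The extragradient method for finding saddle points and other problems. Matecon 12, 1976.

[MT04] S. Mannor, J. Tsitsiklis. The sample complexity of exploration in the multi-armed bandit problem. JMLR 5, 2004.

[NN94] Y. Nesterov, A. Nemirovskii. *Interior-Point Polynomial Algorithms in Convex Programming.* SIAM, 1994.

[SALS15] V. Syrgkanis, A. Agarwal, H. Luo, R. Schapire. Fast convergence of regularized learning in games. NeurIPS 2015.

[Tro11] J. Tropp. Freedman's inequality for matrix martingales. Electron. Commun. Probab. 16, 2011.

[Zha26] Y. Zhang. Minimax last-iterate convergence in matrix games with observed actions. arXiv:2609.34656.

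## A Proofs for Section 3

The orthogonal complement of $\mathcal T$ consists of the vectors $S\nu$ with $\nu$ constant on each block. Hence $\|\Pi Sg\|=\min_\nu\|S(g-\nu)\|$ for every $g$, where the minimum is over such $\nu$. Also, $\psi'(s)=d\log s+d-1/s$.

### A.1 Proof of Lemma 2

(a) Let $x'=x\pm Sz$. Since $S_a\le x_a$, we have $x/2\le x'\le3x/2$, so $x'$ is a profile. Moreover,
$$\Pi S\big(U(x')/\tau-\psi'(x)\big)=\rho\mp Kz=:\zeta,\qquad\|\zeta\|_\infty\le1 .$$
So, up to an additive constant on each block, $U_a(x')/\tau$ equals $g_a=d\log x_a-1/x_a+\zeta_a/S_a$. Using $1/S_a\le1/x_a+d/2$, we get
$$d\log x_a-2/x_a-d/2\le g_a\le d/2 .$$
The gap of one player, with $a$ ranging over her actions, is therefore
$$\tau\Big(\max_ag_a-\sum_ax_a'g_a\Big)\le\tau\Big(d+\tfrac32(d\log d+2d)\Big)\le4\lambda d\tau .$$
This proves (a) when $d\tau\le1$. Otherwise $\varepsilon=1$ and the claim is trivial.

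(b) A round played at $x'$ contributes $\pm\frac1{2B\tau}\Pi(Y-\mathbb EY)$ to the error. Here block $i$ of $Y$ has one nonzero entry, $r_iS_a/x_a'$, at the sampled action $a$. Thus $\|Y\|\le2\sqrt n$. By Cauchy–Schwarz over the players, every unit vector $w$ satisfies
$$\mathbb E\langle w,Y\rangle^2\le n\sum_aw_a^2S_a^2/x_a'\le2n/d .$$
So the contribution has norm at most $2\sqrt n/(B\tau)\le\sigma$ and covariance at most $\frac n{2B^2\tau^2d}I\preceq\frac{\sigma^2}{2B}I$. Both steps use $\varepsilon\le\min\{1,d\tau\}$. The last claim follows from Lemma 1. ∎

### A.2 Proof of Lemma 3

By (3) and (4), $\|z\|\le\frac1{20}+\frac1{80}=\frac1{16}$. Let $x'=x+Sz$, and mark quantities at $x'$ with a prime. We have $|x_a'/x_a-1|\le|z_a|$.

For $|\theta|\le1/16$, the ratio $\psi''((1+\theta)s)/\psi''(s)$ lies between $(1+\theta)^{-1}$ and $(1+\theta)^{-2}$, so it is within $3|\theta|$ of $1$. It follows that $S_a'\le\frac{17}{16}S_a$. Integrating $\psi''$ also gives $S(\psi'(x')-\psi'(x))=z+w$ with $|w_a|\le2z_a^2$. Hence
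$$\Pi S\big(U(x')/\tau-\psi'(x')\big)=\rho-(I+K)z-\Pi w .$$
By the formula for $\|\Pi Sg\|$, the residual $\rho'$ at $(x',\tau)$ satisfies $\|\rho'\|\le\frac{17}{16}\big(\frac1{80}+\frac1{128}\big)\le\frac1{40}$.

The residual at $(x',\tau/(1+\gamma))$ is $(1+\gamma)\rho'+\gamma\Pi'S'\psi'(x')$. For a distribution $p$ on at most $d$ points, splitting the sum at $p_a=e^{-2}/d$ gives
$$\sum_ap_a\log^2p_a\le(1+e^{-2})(2+\log d)^2\le5\lambda^2 .$$
Therefore
$$\|\Pi'S'\psi'(x')\|\le\|S'(d\log x'-1/x')\|\le(\sqrt5\lambda+1)\sqrt{nd}\le4\lambda\sqrt{nd}.$$
The new residual has norm at most $\frac{1+\gamma}{40}+\frac1{50}\le\frac1{20}$. ∎

## B Last-Iterate Convergence with Two Players

### B.1 The Preconditioner

Let $H_\mu=(\mu^2+K^\top K)^{1/2}$. This operator is block diagonal and commutes with $K$. By (3), $\|H_\mu y\|=\|(\mu\pm K)y\|$, and this quantity is nondecreasing in $\mu$. Since $(\mu+K)^{-1}=(\mu-K)H_\mu^{-2}$, the block-diagonal part of $(\mu+K)^{-1}$ is $\mu H_\mu^{-2}$. For $0\le\ell\le L$, define
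$$D_\ell^*=2^{-L}I+\sum_{j=\ell+1}^L2^jH_{2^j}^{-2}.$$
Call $D$ *accurate at level $\ell$* if $\|H_{2^\ell}(D-D_\ell^*)\|\le1/200$.

**Lemma 4.** *Let $\mu=2^\ell$ and let $D$ be accurate at level $\ell$. Set $P_\pm=(\mu\pm K)D$ and $M=I-P_+P_-/25$. Then $\|P_\pm\|\le6$ and $\|M\|\le1-1/250$.*

*Proof.* The symmetric operator $G=H_\mu D_\ell^*$ has eigenvalues
$$\phi=m2^{-L}+\sum_{j=\ell+1}^L\frac{m2^j}{4^j+s^2},\qquad m=\sqrt{4^\ell+s^2},$$
where $s\le2^L$ ranges over the singular values of $K$. We claim that $2/5\le\phi\le5$.

For the upper bound, the first term is at most $\sqrt2$. The sum is at most $\sum_{j\in\mathbb Z}\min\{m2^{-j},2^j/m\}\le3$.

For the lower bound, if $m\ge2^{L-1}$ then the first term is at least $1/2$. Otherwise some $j$ with $\ell<j\le L$ has $u=2^j/m\in(1,2]$, and its term is at least $u/(u^2+1)\ge2/5$.

Now let $P_\pm^*=(\mu\pm K)D_\ell^*$. Then $\|P_\pm^*\|\le5$, $P_+^*P_-^*=G^2$, and $\|P_\pm-P_\pm^*\|\le1/200$. Hence $\|P_\pm\|\le 6$ and $\|P_+P_--G^2\|\le0.06$. It follows that $\|M\|\le1-0.16/25+0.06/25=1-1/250$. ∎

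### B.2 Proof of Theorem 2

For the analysis, let every unsafe probe return the exact value $Kz$. This does not change the process before the first unsafe probe, and it makes Lemma 2(b) valid for all probes. We show that, with high probability, no probe is unsafe.

**The iteration.** Consider a call $\mathrm{EG}(\mu,D,b)$ with $\mu=2^\ell$ and $D$ accurate at level $\ell$. Let $z_p,v_p$ be the vectors probed in iteration $p=0,\dots,J-1$, and let $\xi_p,\xi_p'$ be the errors of these probes. The residual $e_p=b-(\mu+K)z_p$ satisfies $e_0=b$ and
$$v_p=D(e_p-\xi_p),\qquad e_{p+1}=Me_p+\tfrac1{25}\big(P_+P_-\xi_p+P_+\xi_p'\big). \tag{5}$$
Since $\mu\ge1$, (3) shows that $(\mu+K)^{-1}$ and $K(\mu+K)^{-1}$ have norm at most $1$. It also shows that $D$ and $KD$ have norm at most $6$. So, by Lemma 4, each of $e_p,z_p,Kz_p,v_p,Kv_p$ has the form
$$F_0b+\sum_{q\ge1}F_q\xi^{(q)},\qquad\sum_{q\ge0}\|F_q\|\le C. \tag{6}$$
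Here $\xi^{(q)}$ ranges over the errors of the earlier probes in the call, and the matrices $F_q$ are determined by $K,\mu,D$. For $e_p$ we have $F_0=M^p$, and $\|M^J\|\le e^{-\Lambda}$.

**Step 2 is safe.** Let $b=\sigma\Pi s$. By Lemma 2(b), each coordinate of (6) is a sum of martingale differences, consisting of the random signs and the single-round errors. The increments are at most $C\sigma$ and the total variance is at most $C\sigma^2$. By Lemma 1, the coordinate has absolute value at most $C\sigma\Lambda=Cc\le1/2$, except with probability $2e^{-\Lambda}$.

**Step 2 learns the next term.** Let $Y=\frac1{N\sigma^2}\sum_hz^h(b^h)^\top$. The players add the block-diagonal part of $Y$ to $D$. Write the final residual of call $h$ as $M^Jb^h+\nu^h$, where $\nu^h$ is the noise part of (6). Then
$$(\mu+K)Y=(I-M^J)\Sigma-E,\qquad\Sigma=\frac1{N\sigma^2}\sum_hb^h(b^h)^\top,\qquad E=\frac1{N\sigma^2}\sum_h\nu^h(b^h)^\top .$$

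On $\mathcal T$ we have $\mathbb E[b^h(b^h)^\top]=\sigma^2I$, and $\|b^h\|^2\le2d\sigma^2$. Lemma 1 with $R=2d$ and $V=2dN$ gives $\|\Sigma-I\|\le C\sqrt{d\Lambda/N}\le1$.

The matrix $NE$ is a sum of martingale differences $F_q\chi(b^h)^\top/\sigma^2$, where $\chi$ is a single-round error. Each has norm at most $C\sqrt d$. By Lemma 2(b) and (6), the two quadratic variations are at most $CdN\cdot I$ and $CdN\cdot\Sigma$. So Lemma 1 gives $\|E\|\le C\sqrt{d\Lambda/N}$.

Since $L\le\Lambda$, for large $C_1$ and $C_0$ we obtain
$$\|H_\mu(Y-(\mu+K)^{-1})\|=\|(\mu+K)Y-I\|\le\frac1{200L}.$$
Taking block-diagonal parts does not increase the norm, and it commutes with multiplication by $H_\mu$. So the term added to $D$ equals $\mu H_\mu^{-2}+\Delta_\ell$ with $\|H_\mu\Delta_\ell\|\le1/(200L)$. This bound remains true with $H_{\mu'}$ in place of $H_\mu$ for any $\mu'\le\mu$.

Initially $D=D_L^*$, and after level $\ell$ we have $D=D_{\ell-1}^*+\sum_{j\ge\ell}\Delta_j$. By induction, $D$ is accurate at every level at which it is used, including level $0$ in Step 3.

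**Step 3.** With precision $\sigma/\sqrt d$, Lemma 2(b) bounds every error in Euclidean norm by $5c$. So $\|\hat\rho\|\le1/20+5c$, and (5) gives $\|e_p\|\le\|M\|^p\|\hat\rho\|+Cc$. Consequently
$$\|z_p\|,\|Kz_p\|\le\tfrac1{10}+Cc,\qquad\|v_p\|,\|Kv_p\|\le\tfrac6{20}+Cc .$$
For small $c$ all these probes are safe, and $\|\rho-(I+K)z_J\|\le e^{-\Lambda}+Cc\le1/80$.

**Conclusion.** We used $\mathrm{poly}(d,\Lambda)$ events, each failing with probability at most $4de^{-\Lambda}$. For large $C_0$ the total is at most $\delta/(2k^2)$. Step 2 makes $2LNJ=O(d\Lambda^5)$ probes of $O(d\Lambda^2/\varepsilon^2)$ rounds each. Step 3 makes $O(\Lambda)$ probes of $O(d^2\Lambda^2/\varepsilon^2)$ rounds each. Thus $Q_k=O(d^2\Lambda^7)$, and Theorem 1 completes the proof. ∎

## C Last-Iterate Convergence with Many Players

To measure $Ky$ for $y\in\mathbb R^{nd}$, the players probe $\Pi y/4$ with precision $\omega/(12\Lambda)$ and multiply the result by $4$. By (3), this probe is safe whenever $\|(I+K)y\|\le2$. They measure $\rho$ with the same precision. We work on the event that every safe measurement has entrywise error at most $\omega$, whose probability is bounded at the end.

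We prove three invariants by induction on $s$.

- **(I1)** $\|(\mu_s+K)Z_s-I\|\le1/50$.
- **(I2)** Block $(i,j)$ of $Z_s$ is zero unless $i\in\mathcal R_s(j)$, and each player knows her rows of $Z_s$.
- **(I3)** Each player knows all labelled edges of $G_s$ that end at one of her ancestors.

They hold for $s=0$. By (I1) and (3), every column of $Z_s$ can be measured safely.

### C.1 Transmitting a Bit

The operation $\mathrm{Fire}(j,s)$ consists of $d$ measurements, one for each column of $Z_{s-1}$ in block $j$. If the bit is $1$, the players in $\mathcal R_{s-1}(j)$ use their parts of the column. If the bit is $0$, they use zero. All other players use zero.

Call the operation *legal* if everyone in $\mathcal R_{s-1}(j)$ knows the bit. By (I2), a legal operation measures either the whole column or zero, so it is safe.

A legal operation reveals the bit to every $i$ that has an edge $j\to i$ with label $s$. Indeed, block $(i,j)$ of $Z_{s-1}$ is zero, so the entry that caused her to add the edge is an entry of $KZ_{s-1}$ with absolute value at least $3\omega$. She therefore measures absolute value at least $2\omega$ if the bit is $1$, and at most $\omega$ if it is $0$.

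For a set $P$ of players and $j\notin P$, define $\mathrm{Cast}(j,s,P)$ recursively. It does nothing if $s=0$. Otherwise it proceeds as follows.

1. Run $\mathrm{Cast}(j,s-1,P)$ and then $\mathrm{Fire}(j,s)$.
2. For $q=1,\dots,n$ and each $j'\notin P\cup\{j\}$, run $\mathrm{Cast}(j',s-1,P\cup\{j\})$ and then $\mathrm{Fire}(j',s)$. This pair is *switched off* unless the distance from $j$ to $j'$ in $G_s-P$ is exactly $q$.

A switched-off operation, including everything nested inside it, uses up its time while everyone probes zero. So the schedule does not depend on the graph. Whether a given $\mathrm{Fire}(j',\cdot)$ is switched on depends only on edges ending at ancestors of $j'$. By (I3), all its participants and listeners can decide this.

**Lemma 5.** *Assume the invariants up to index $s$. Suppose a switched-on $\mathrm{Cast}(j,s,P)$ starts when $j$ and all of $\bigcup_{p\in P}\mathcal R_s(p)$ know the bit. Then all its switched-on Fire operations are legal, and at its end all of $\mathcal R_s(j)$ know the bit. For $s\le L$, its schedule contains fewer than $F=\min\{(2n^2)^L,(3n^2L)^n\}$ Fire operations.*

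*Proof.* We use induction on $s$. The case $s=0$ is trivial.

In step 1, the inner call informs $\mathcal R_{s-1}(j)$. So $\mathrm{Fire}(j,s)$ is legal, and afterwards all out-neighbors of $j$ in $G_s$ are informed.

In step 2 we use induction on $q$. A player $j'$ at distance $q$ is an out-neighbor of a player at distance $q-1$, so she is already informed. The set $\mathcal R_{s-1}(j)$ is informed as well. Hence the hypothesis holds for $\mathrm{Cast}(j',s-1,P\cup\{j\})$, and the pair of operations informs all out-neighbors of $j'$.

At the end, everyone reachable from $j$ in $G_s-P$ is informed. Every other member of $\mathcal R_s(j)$ lies in $\mathcal R_s(p)$ for some $p\in P$, and was informed at the start.

For the count, let $f(s,r)$ be one plus the number of Fire operations when $r=n-|P|-1$. Then $f(0,r)=1$, $f(s,0)=s+1$, and
$$f(s,r)\le f(s-1,r)+1+n^2f(s-1,r-1).$$
This gives $f(s,r)\le(2n^2)^s$. Unrolling in $s$ also gives $f(s,r)\le3n^2s\,f(s,r-1)$ for $s,r\ge1$, and hence $f(s,r)\le(3n^2s)^n$. ∎

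### C.2 Proof of Theorem 3

Assume the invariants up to index $s-1$. By (3) and (I1), the singular values of $W$ lie in $[\frac{49}{50\Gamma},\frac{51}{50}]$. The entries of $\hat W$ are within $5\omega$ of those of $W$, so $\|\hat W-W\|\le5\omega nd=1/(200\Gamma)$. Hence $\|\hat W^{-1}\|\le2\Gamma$, and
$$\|(\mu_s+K)Z_s-I\|=\|(W-\hat W)\hat W^{-1}\|\le1/100 .$$
This proves (I1).

**Implementing step 3.** A player's *record* consists of her rows of $\hat W$ and her labelled incoming edges. The following sweep is repeated $n$ times. Each player $j$ in turn sends a fixed-length table of all records she holds so far. She sends each bit by $\mathrm{Cast}(j,s-1,\emptyset)$ followed by $\mathrm{Fire}(j,s)$.

This uses only the invariants up to $s-1$. By Lemma 5, the table reaches every out-neighbor of $j$ in $G_s$. After $n$ sweeps, each player therefore holds the records of all her ancestors. This proves (I3).

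**Implementing step 4.** Let $\mathcal A$ be the set of ancestors of $i$ in $G_s$. By construction, the rows of $\hat W$ and of $Z_{s-1}$ indexed by $\mathcal A$ vanish outside the columns indexed by $\mathcal A$. So player $i$'s rows of $Z_s$ equal $(Z_{s-1})_{i\mathcal A}(\hat W_{\mathcal A\mathcal A})^{-1}$ on these columns and vanish elsewhere. She can compute them from the records she holds. This proves (I2).

**The output.** Each player $j$ sends her block of $\tilde\rho$ by $\mathrm{Cast}(j,L,\emptyset)$. By (I2), every player can then compute her block of $Z_L\tilde\rho$. Since $\|\tilde\rho-\rho\|\le2\omega\sqrt{nd}\le1/1000$ and $\mu_L=1$,
$$\|\rho-(I+K)Z_L\tilde\rho\|\le\tfrac1{50}\cdot\tfrac1{20}+\tfrac{51}{50}\cdot\tfrac1{1000}<\tfrac1{80}.$$
The projection $\Pi$ commutes with $K$ and fixes $\rho$, so the output $\Pi Z_L\tilde\rho$ satisfies (4).

**The cost.** For both choices of $\Gamma$ below, $L$ and $\log\Gamma$ are at most $\Lambda$. A table then has $O(n^2d^2\Lambda)$ bits, and the solver makes $O(n^4d^3\Lambda^2F)$ probes. Each probe lasts $O(n^3d^3\Gamma^2\Lambda^2/\varepsilon^2)$ rounds. Thus the solver uses $O(n^7d^6\Lambda^4\,\Gamma^2F/\varepsilon^2)$ rounds.

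Let $\kappa=50n/\varepsilon$, and consider two choices.

- If $\Gamma=2$, then $L=O(\log\kappa)$ and $\Gamma^2F\le(n\log\kappa)^{O(n)}$.
- If $\Gamma=\exp(\sqrt{\log n\log\kappa})$, then $L\le1+\sqrt{\log\kappa/\log n}$ and $\Gamma^2F\le\exp(O(\sqrt{\log n\log\kappa}))$.

In each epoch the players use the choice with the shorter schedule, which depends only on public parameters. By the second bound, the number of probes is $\mathrm{poly}(n,d,\Lambda,1/\varepsilon)$. So, for large $C_0$, Lemma 2(b) and a union bound show that the event we assumed fails with probability at most $\delta/(2k^2)$.

Finally, apply Theorem 1 with $\kappa\le100n\sqrt t$. The powers of $n$ are absorbed by either term of the minimum. ∎

## D Proof of Theorem 4

The argument is a local-norm version of the analysis of optimistic learning in [SALS15]. Define
$$u^k=U(y^k),\qquad g^k=\sum_{s\le k}u^s=kU(\bar y^k),\qquad\zeta^k=\hat g^k-g^k,\qquad X^k=\sum_{s\le k}y^s .$$
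The vectors $u^k,g^k,\hat g^k,\zeta^k$ are zero for $k\le0$. Since $y^1$ is uniform, $X_a^k\ge1/d$.

**Estimation.** Apply Lemma 1 to (2) with $V=1/(B_k\bar y_a^k)$, $R=2V$, and $\Lambda=\log(4ndk^2/\delta)$. Then $V\Lambda\le1/(9k^2dX_a^k)\le1/9$, so the estimation error is at most $3\sqrt{V\Lambda}$. By a union bound, with probability at least $1-\delta$, for all $k$ and $a$,
$$(\zeta_a^k)^2\le\frac1{dX_a^k}\le1 .$$
We work on this event. Then $\|\hat g^k-\hat g^{k-1}\|_\infty\le3$, which gives $y^{k+1}\le e^{18\eta}y^k\le2y^k$. Also, $\sum_{s\le k}y_a^s/X_a^s\le1+\log(dk)$. Summing over one player's actions,
$$\sum_{s\le k}\sum_ay_a^s(\zeta_a^s)^2\le\log(edk). \tag{7}$$

**Regret.** Let $p_i^s\propto\exp(\eta g_i^s)$, and define
$$\mathcal P=\sum_{i}\sum_{s\le k}\mathrm{KL}(y_i^s\|p_i^s),\qquad\mathcal Q=\sum_i\sum_{s\le k}\mathrm{KL}(y_i^s\|p_i^{s-1}).$$
For each player,
$$\log\sum_ae^{\eta g_{i,a}^s}-\log\sum_ae^{\eta g_{i,a}^{s-1}}=\eta\langle y_i^s,u_i^s\rangle+\mathrm{KL}(y_i^s\|p_i^s)-\mathrm{KL}(y_i^s\|p_i^{s-1}).$$
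Sum over $s$ and $i$, and use the zero-sum property:
$$k\,\mathrm{TGap}(\bar y^k)=\sum_i\max_ag_{i,a}^k\le\frac{n\log d+\mathcal P-\mathcal Q}{\eta}. \tag{8}$$

We have $y_i^s\propto p_i^s\exp(\eta e_i^s)$, where $e^s=u^{s-1}-u^s+2\zeta^{s-1}-\zeta^{s-2}$ and $\|\eta e^s\|_\infty\le5\eta\le1$. Since $e^{-w}\le1-w+w^2$ for $|w|\le1$,
$$\mathrm{KL}(y_i^s\|p_i^s)\le\eta^2\sum_ay_{i,a}^s(e_{i,a}^s)^2 .$$
Coordinatewise, $(e^s)^2\le2(u^s-u^{s-1})^2+16(\zeta^{s-1})^2+4(\zeta^{s-2})^2$. By (1) and Pinsker's inequality,
$$\sum_i\sum_{s=2}^k\|u_i^s-u_i^{s-1}\|_\infty^2\le n^2\sum_i\sum_{s=2}^k\|y_i^s-y_i^{s-1}\|_1^2\le4n^2(\mathcal P+\mathcal Q).$$
Combining these bounds with (7) and $y^{s+1}\le2y^s$ gives
$$\mathcal P\le\eta^2\big(2n+8n^2(\mathcal P+\mathcal Q)+48n\log(edk)\big).$$
As $8n^2\eta^2\le1/2$, we obtain $\mathcal P-\mathcal Q\le100\eta^2n\log(edk)$. So (8) gives $\mathrm{TGap}(\bar y^k)\le Cn^2\log(edk)/k$.

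A round $t$ of epoch $k$ satisfies $k\le t\le kB_k\le10dk^4\log(4ndt^2/\delta)$. Solving for $k$ completes the proof. ∎

## E Proof of Proposition 1

Let the min-player and the max-player choose their first actions with probabilities $\frac12+\alpha$ and $\frac12+\beta$. The expected loss is
$$\tfrac12+w\beta(\alpha-\alpha^*),\qquad w=\tfrac23-2\theta\in[\tfrac12,\tfrac56],\qquad\alpha^*=\theta/w .$$
So $|\alpha^*|\le1/6$, and the gap is at most $|\alpha-\alpha^*|+|\beta|$. The difference between the expected losses at the two actions is $w\beta$ for the min-player and $w(\alpha-\alpha^*)$ for the max-player.

Start from $\alpha=\beta=0$. Epoch $k$ has two batches of $B_k=\lceil(3/2)^k\rceil$ rounds, and each player estimates her difference by (2).

1. After the first batch, the max-player sets $\beta$ to her estimate, clipped to $[-\frac13,\frac13]$.
2. After the second batch, the min-player subtracts her estimate from $\alpha$ and clips the result to $[-\frac14,\frac14]$.

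All probabilities stay at least $1/6$, so each estimate has $L^2$ error $O(B_k^{-1/2})$. Since $|w(\alpha-\alpha^*)|\le7/24$ and $|\alpha^*|\le1/6$, clipping only reduces the errors. Hence
$$\|\beta_k-w(\alpha_k-\alpha^*)\|_{L^2}\le CB_k^{-1/2},\qquad\|\alpha_{k+1}-\alpha^*\|_{L^2}\le(1-w^2)\|\alpha_k-\alpha^*\|_{L^2}+CB_k^{-1/2}.$$
Because $1-w^2\le3/4<\sqrt{2/3}$, both $\|\alpha_k-\alpha^*\|_{L^2}$ and $\|\beta_k\|_{L^2}$ are $O(B_k^{-1/2})$. Every round $t$ of epoch $k$ satisfies $t=O(B_k)$, which proves the claim. ∎
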